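\documentclass[a4paper, 12pt]{amsart}

\usepackage[inner=30mm, outer=30mm, textheight=245mm]{geometry}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title[Geometric triangulations from a parallelogram]{Infinitely many geometric triangulations of the figure eight knot complement from a parallelogram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}\label{sect:intro}
An ideal triangulation builds a non-compact 3-manifold by gluing together finitely many tetrahedra whose vertices have been deleted. When the manifold is cusped hyperbolic, one would like the pieces to carry its metric as well as its topology. The triangulation is called \emph{geometric} if it cuts the complete hyperbolic manifold into geodesic ideal tetrahedra, none of them flat. Dadd and Duan~\cite{DD} discovered that a single manifold can have infinitely many geometric triangulations. This paper gives a shorter proof of their theorem.

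\begin{theorem}[Dadd--Duan]\label{thm:main}
For each $n\geq 2$ the figure eight knot complement has a geometric ideal triangulation $T_n$ with $n$ tetrahedra, such that one Pachner 2-3 move takes $T_n$ to $T_{n+1}$. In particular, these form an infinite, connected family of pairwise non-isomorphic geometric triangulations.
\end{theorem}

The original proof works with Thurston's edge and cusp conditions. It follows labelled face pairings through each move and computes the three new shape parameters. The proof in Section~\ref{sect:proof} uses no gluing equations or shape parameters, and looks at labels only once, in $T_2$. Every move is geometric for one elementary reason: the diagonals of a parallelogram bisect each other, so the semicircle over the longer diagonal passes above the semicircle over the shorter one. Section~\ref{sect:sister}, which is not needed for the theorem, compares the figure eight knot complement with its sister.

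\subsection{Acknowledgements}
The triangulations $T_n$, and the idea of a pair of tetrahedra that reappears after each move, are due to Dadd and Duan. Viewing such moves as exchanges of diagonals in a cusp torus comes from the ``drilled ananas'' of Futer, Hamilton and Hoffman~\cite[Section 3]{FHH}, who build on Gu\'eritaud and Schleimer~\cite{GS}. Their construction needs a cusp torus made of two triangles, whereas that of $T_2$ has eight. Here two triangles close up only into an annulus, which turns out to be enough. Only the shorter proof is claimed as new.

\section{Background}\label{sect:background}
We use the upper half-space model of $\mathbb{H}^3$, with boundary $\mathbb{C}\cup\{\infty\}$, as in Thurston's notes~\cite{Th}. Square brackets denote convex hulls. For distinct $a,b\in\mathbb{C}$, the geodesic $[a,b]$ is the vertical semicircle with diameter $ab$, and the ideal triangle $[\infty,a,b]$ consists of the points on or directly above it. The tetrahedron $[\infty,a,b,c]$ is regular exactly when the Euclidean triangle $abc$ is equilateral.

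Write an orientable cusped hyperbolic 3-manifold as $M=\mathbb{H}^3/\Gamma$, where $\Gamma$ is a group of M\"obius transformations. We record a geometric triangulation of $M$ by a \emph{list} containing one lift to $\mathbb{H}^3$ of each tetrahedron. Moving an entry by an element of $\Gamma$ does not change the triangulation.

A \emph{Pachner 2-3 move} is a replacement of two distinct tetrahedra by three:
\begin{equation}\label{eq:move}
[a,b,c,p],\ [a,b,c,q]\quad\longrightarrow\quad [p,q,a,b],\ [p,q,a,c],\ [p,q,b,c].
\end{equation}
The following criterion is standard.
\begin{quote}
$(*)$ \emph{If the geodesic $[p,q]$ meets the interior of the face $[a,b,c]$, then the move takes a geometric triangulation of $M$ to a geometric triangulation of $M$.}
\end{quote}
To see this, use the Klein model, where tetrahedra are Euclidean, and let $x$ be the point of intersection. Joining $x$ to $a$, $b$ and $c$ divides the face into three triangles, and so divides each old tetrahedron into three pieces of positive volume. These pair up to form the new tetrahedra; for example, $[a,b,x,p]\cup[a,b,x,q]=[p,q,a,b]$. Thus both sides of~\eqref{eq:move} subdivide the same solid and have the same six outer faces, so the rest of the triangulation is unaffected.

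The only result we quote is Thurston's description of the figure eight knot complement~\cite[Chapters 1 and 4]{Th}. With its complete hyperbolic metric, it is obtained by isometrically gluing two regular ideal tetrahedra $A$ and $B$. With vertices numbered $0,1,2,3$ as in~\cite[Table 1]{DD}, the gluings are
\[
A123=B230,\qquad A012=B013,\qquad A013=B321,\qquad A023=B021,
\]
where vertices are matched in the order written.

\section{Proof of main theorem}\label{sect:proof}
Let $\tau$ be the translation $w\mapsto w+1$ and let $\omega=e^{\pi i/3}$. For non-real $z$ put
\[
A_z=[\infty,0,1,z],\qquad B_z=[\infty,1,z,z+1],\qquad C_z=[0,1,z,z+1].
\]
The tetrahedra $A_z$ and $B_z$ stand over the two halves of the parallelogram with vertices $0,1,z+1,z$ (Figure~\ref{fig:par}). For $k\geq0$ define $T_{k+2}$ to be the list
\[
A_{\omega+k},\qquad B_{\omega+k},\qquad C_{\omega+j}\quad(0\leq j<k).
\]
The following lemma passes from each list to the next.

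\begin{lemma}\label{lem:step}
Suppose that $\tau\in\Gamma$, and that the list of a geometric triangulation of $\mathbb{H}^3/\Gamma$ contains $A_z$ and $B_z$, where $\operatorname{Re}z>0$. Then a 2-3 move replaces these two entries by $A_{z+1}$, $B_{z+1}$ and $C_z$, and the result is geometric.
\end{lemma}

\begin{proof}
The two tetrahedra share the face $[\infty,1,z]$, and their other vertices are $0$ and $z+1$. The semicircles $[0,z+1]$ and $[1,z]$ have the same centre $(z+1)/2$. The first is larger, since $\operatorname{Re}z>0$ gives $|z+1|>|z-1|$. Its top point therefore lies directly above that of the second, in the interior of the shared face. By $(*)$, the move through this face gives a geometric triangulation. The new tetrahedra are
\begin{gather*}
[0,z+1,\infty,1]=A_{z+1},\qquad [0,z+1,1,z]=C_z,\\
[0,z+1,\infty,z]=\tau^{-1}(B_{z+1}).
\end{gather*}
Now move the last of these by $\tau$.
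\end{proof}

\begin{figure}[ht]
\begin{tikzpicture}[scale=2.3, every node/.style={font=\small}]
\draw (0,0) node[below]{$0$} -- (1,0) node[below]{$1$} -- (1.5,.87) node[above]{$z+1$} -- (.5,.87) node[above]{$z$} -- cycle;
\draw (1,0) -- (.5,.87);
\draw[dashed] (0,0) -- (1.5,.87);
\fill (.75,.435) circle (.02);
\node at (.6,.15) {$A_z$};
\node at (.9,.72) {$B_z$};
\draw[->] (1.75,.43) -- (2.35,.43);
\begin{scope}[xshift=2.6cm]
\fill[gray!20] (0,0) -- (.5,.87) -- (1.5,.87) -- cycle;
\fill[gray!20] (1,0) -- (1.5,.87) -- (2.5,.87) -- cycle;
\draw[dotted] (0,0) -- (.5,.87) node[above]{$z$} -- (1.5,.87);
\draw (0,0) node[below]{$0$} -- (1,0) node[below]{$1$} -- (2.5,.87) node[above]{$z+2$} -- (1.5,.87) node[above]{$z+1$} -- cycle;
\draw (1,0) -- (1.5,.87);
\node at (.8,.2) {$A_{z+1}$};
\node at (1.72,.66) {$B_{z+1}$};
\end{scope}
\end{tikzpicture}
\caption{\label{fig:par} The move seen from $\infty$: cut along the long diagonal, then translate the shaded half by $1$. The tetrahedron $C_z$ is left underneath.}
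\end{figure}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lift Thurston's tetrahedra $A$ and $B$ so that they meet along the face $A123=B230$. Both are regular, so we may choose coordinates in which
\[
(A0,A1,A2,A3)=(0,\omega,\infty,1),\qquad (B0,B1,B2,B3)=(1,\omega+1,\omega,\infty).
\]
These lifts are $A_\omega$ and $B_\omega$, so $T_2$ is Thurston's geometric triangulation. The gluing $A012=B013$ is realised by an element of $\Gamma$ sending $(0,\omega,\infty)$ to $(1,\omega+1,\infty)$. A M\"obius transformation is determined by three points, so this element is $\tau$.

Since $\operatorname{Re}(\omega+k)>0$ for all $k\geq 0$, Lemma~\ref{lem:step} applies with $z=\omega,\omega+1,\omega+2,\dots$ in turn, and produces the geometric triangulations $T_3,T_4,T_5,\dots$. No two are isomorphic, because $T_n$ has $n$ tetrahedra.
\end{proof}

\section{The figure eight sister manifold}\label{sect:sister}
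The proof used only two of the four gluings. In fact those two gluings suffice in any manifold, without the two conditions on shapes that accompany them in~\cite[Lemma 3.1]{DD}.

\begin{theorem}\label{thm:general}
Suppose a geometric triangulation of an orientable cusped hyperbolic 3-manifold has distinct tetrahedra $A$ and $B$ with $A123=B230$ and $A012=B013$. Then it begins an infinite sequence of geometric triangulations, each obtained from the previous one by a 2-3 move.
\end{theorem}

\begin{proof}
Lift $A$ and $B$ to meet along $A123=B230$, and choose coordinates with $(A0,A1,A2,A3)=(0,z,\infty,1)$. The element of $\Gamma$ realising $A012=B013$ fixes the cusp point $\infty$, so it is a translation. It sends $A0=0$ to $B0=1$, so it is $\tau$. Hence $B1=z+1$, and the lifts are $A_z$ and $B_z$. The change of coordinate $w\mapsto 1-w$ conjugates $\tau$ to $\tau^{-1}$ and turns the lifts into $A_{1-z}$ and $\tau^{-1}(B_{1-z})$. We may therefore assume that $\operatorname{Re}z>0$ and apply Lemma~\ref{lem:step} repeatedly.
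\end{proof}

The figure eight sister is also glued from two regular ideal tetrahedra. In the labelling of~\cite[Section 4]{DD} its gluings are
\[
A012=B301,\qquad A013=B230,\qquad A023=B021,\qquad A123=B132.
\]
Each vertex of $A$ is matched here with three different vertices of $B$, while both gluings in Theorem~\ref{thm:general} match $A2$ with $B3$. So no relabelling of this triangulation meets the hypothesis. This agrees with~\cite[Theorem 4.1]{DD}, according to which 2-3 moves that stay geometric reach only finitely many triangulations from it.

\section{Future work}
Futer, Hamilton and Hoffman conjecture that every cusped hyperbolic 3-manifold has infinitely many geometric triangulations, and they prove that some finite cover does~\cite{FHH}. A proof that there is always at least one is given in a recent preprint of Ge~\cite{Ge}. Theorem~\ref{thm:general} passes from one to infinitely many under a purely combinatorial hypothesis, which suggests the following.

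\begin{question}
Which cusped hyperbolic 3-manifolds have a geometric triangulation containing two tetrahedra glued as in Theorem~\ref{thm:general}? Is the figure eight sister among them?
\end{question}

\begin{thebibliography}{9}

\bibitem{DD}
B.~Dadd and A.~Duan, \emph{Constructing infinitely many geometric triangulations of the figure eight knot complement}, Proc. Amer. Math. Soc. \textbf{144} (2016), 4545--4555. arXiv:1508.04942.

\bibitem{FHH}
D.~Futer, E.~Hamilton and N.~R.~Hoffman, \emph{Infinitely many virtual geometric triangulations}, J. Topol. \textbf{15} (2022), 2352--2388. arXiv:2102.12524.

\bibitem{Ge}
H.~Ge, \emph{Geometric ideal triangulations of hyperbolic 3-manifolds}, preprint, 2026. arXiv:2609.27635.

\bibitem{GS}
F.~Gu\'eritaud and S.~Schleimer, \emph{Canonical triangulations of Dehn fillings}, Geom. Topol. \textbf{14} (2010), 193--242. arXiv:0805.1359.

\bibitem{Th}
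W.~P.~Thurston, \emph{The geometry and topology of three-manifolds}, lecture notes, Princeton University, 1979.

\end{thebibliography}

\end{document}
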